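\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sgn}{sgn}

\title{Stiffness of the Random-Plaquette Gauge Model\\ and Effective Resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper proves that the stiffness exponent of the
  three-dimensional $\Z_{2}$ random-plaquette gauge model is negative
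  for a large class of coupling laws, including the standard Gaussian:
  forcing a flux line through a cube of side $L$ changes the ground
  state energy by $O(L^{-1/2})$ in root mean square. The estimate
  persists for biased Gaussian couplings when the concentration of
  wrong-sign plaquettes exceeds half the bond percolation threshold.
  The proof bounds differences of minimum weight joins by an effective
  resistance, using integration by parts and an antisymmetry of odd
  cycles.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The random-plaquette gauge model is Ising lattice gauge theory with
quenched random couplings. Dennis, Kitaev, Landahl and
Preskill~\cite{DKLP} showed that in three dimensions it governs the
accuracy threshold of surface codes with faulty measurements. Wang,
Harrington and Preskill~\cite{WHP} studied its phase diagram, and
observed that at strong disorder there could be a \emph{gauge glass}
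phase, in which the flux freezes into a sample dependent pattern. They
excluded such a phase on the Nishimori line. Away from this line the
question has remained open; Bonati and Vicari~\cite{BonatiVicari}
recently noted that there is no evidence for the phase. (The XY model
with random phase shifts is also called a gauge glass. It is a
different model.)

The usual test for a glass phase, due in the setting of spin glasses to
Bray and Moore~\cite{BrayMoore} and Fisher and Huse~\cite{FisherHuse}
among others, is carried out at zero temperature. A change of boundary
conditions forces a defect through a box of side $L$, and the ground
state energy changes by an amount of order $L^{\theta}$. A glass phase
is predicted when the \emph{stiffness exponent} $\theta$ is positive,
and is predicted to be absent when $\theta$ is negative. The closest
rigorous result that we know is the bound of Aizenman and Fisher and of
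Newman and Stein, discussed in~\cite{ANSW}: for symmetric disorder, the
variance of a defect energy is at most a constant times the number of
couplings whose signs must be reversed to create the defect. For a flux
line that argument gives $\theta\leq 1/2$, and so leaves the sign of
$\theta$ undecided.

This paper determines the sign, by proving that $\theta\leq -1/2$. The
proof covers symmetric coupling laws that satisfy a mild condition on
their density, as well as a range of biased laws. It has two
limitations. First, it concerns ground states. The passage from
$\theta<0$ to the absence of a gauge glass at positive temperature is a
physical prediction, and it is not proved here. Second, the pure
$\pm1$ law used in~\cite{WHP} is not covered, although the symmetric
$\pm1$ law with any nonzero amount of added Gaussian noise is.

The method starts from the familiar description of ground states as
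minimum weight subgraphs with prescribed degree
parities~\cite{EdmondsJohnson,Barahona,DKLP}. The energy of a flux line
is the total change in energy as a monopole is moved across the box.
The route taken is irrelevant, so one may average over routes with any
unit flow. If the increments along different edges were uncorrelated,
the variance would be bounded by the energy of the flow. They are not
uncorrelated. However, two integrations by parts identify their
covariances exactly, and after a diagonal correction the result is
minus a sum of squares. The integration by parts is a variant of the
formula for the variance of a divergence in Malliavin
calculus~\cite[Section~1.3]{Nualart}. The squares are indexed by
objects that play the role of Edmonds' blossoms~\cite{Edmonds}, and the
monopole energy is the potential studied by Seb\H{o}~\cite{Sebo}. Flows
of small energy have been used to control other disordered models, in
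particular first-passage percolation~\cite{LPP} and walks in Dirichlet
environments~\cite{Sabot}.

\subsection{Statement of Results}
\label{sec:results}

Let $L\geq2$, and let $\Lambda=[0,L]^{3}$ be divided into the links,
plaquettes and cubes of the lattice $\Z^{3}$. Let
$\Sigma=\partial([0,L]^{2})\times[0,L]$ be the union of the four
vertical sides of $\Lambda$. A \emph{gauge field} $U$ assigns a sign
$U_{\ell}\in\{-1,1\}$ to each link $\ell$. Given real \emph{couplings}
$J_{P}$, its energy is
\begin{equation*}
  H(U)=-\sum_{P\not\subset\Sigma}J_{P}U_{P},\qquad
  U_{P}\equiv\prod_{\ell\subset P}U_{\ell},
\end{equation*}
where $P$ ranges over plaquettes. The links contained in $\Sigma$ will
be fixed, and all other links are free. In the \emph{untwisted}
boundary condition every link of $\Sigma$ has the value $1$. The
\emph{twisted} boundary condition differs from this by giving the value
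$-1$ to the links $[0,1]\times\{0\}\times\{z\}$, $z=0,\dots,L$. In both
cases $U_{P}=1$ on $\Sigma$, but the total flux through a horizontal
cross section is $1$ in the first case and $-1$ in the second. Let
$\mathcal E^{+}$ and $\mathcal E^{-}$ be the respective minima of $H$,
and define the \emph{defect energy} and the stiffness exponent by
\begin{equation*}
  \Delta_{L}\equiv\mathcal E^{-}-\mathcal E^{+},\qquad
  \theta\equiv\limsup_{L\to\infty}\frac{\log\E\Delta_{L}^{2}}{2\log L}.
\end{equation*}
The expectation is over independent and identically distributed
couplings.

\begin{definition}
  \label{def:Admissible}
  Let $\rho$ be an even probability density on $\R$, and let
  $\bar\rho(t)=\int_{t}^{\infty}\rho(s)\,ds$. The law with density
  $\rho$ is \emph{admissible} if its \emph{constant}
  \begin{equation*}
    \kappa\equiv\int_{\R}t^{2}\rho(t)\,dt
    +2\int_{0}^{\infty}\frac{\bar\rho(t)^{2}}{\rho(t)}\,dt
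  \end{equation*}
  is finite. The last integrand is taken to be $0$ where $\bar\rho=0$,
  and $\infty$ where $\rho=0<\bar\rho$.
\end{definition}

It suffices that $\bar\rho/\rho$ be bounded on $[0,\infty)$. Thus the
standard Gaussian law is admissible, with $\kappa\leq1+\pi/2$. So are
the symmetric uniform and two-sided exponential laws, and the equal
mixture of two Gaussians with means $\pm1$ and a common positive
variance.

\begin{theorem}
  \label{thm:Symmetric}
  If the couplings have an admissible law with constant $\kappa$, then
  \begin{equation*}
    \E\Delta_{L}^{2}\leq4\kappa\,\frac{L+1}{L^{2}}.
  \end{equation*}
  In particular $\theta\leq-1/2$.
\end{theorem}

For standard Gaussian couplings Proposition~\ref{prop:Lower} below
gives $\theta\geq-2$, so the decay is a power law. The law of the
couplings need not be symmetric. Let $p_{c}$ denote the threshold for
bond percolation on $\Z^{3}$.

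\begin{theorem}
  \label{thm:Biased}
  Suppose the couplings have law $q\mu_{0}+(1-q)\mu_{1}$, where
  $p_{c}<q\leq1$, $\mu_{0}$ is admissible, and $\mu_{1}$ is any law
  with a finite second moment. There is a constant $C$ such that
  $\E\Delta_{L}^{2}\leq C/L$ for all $L\geq2$.

  In particular, $\theta\leq-1/2$ for Gaussian couplings of nonnegative
  mean whenever the concentration $p=\P(J_{P}<0)$ of wrong-sign
  plaquettes exceeds $p_{c}/2$.
\end{theorem}

Numerically $p_{c}/2\approx0.124$. Both theorems are consequences of an
inequality on general graphs, which requires a few definitions. For a
graph $G=(V,E)$ and $\eta\subset E$, let $\partial\eta$ be the set of
vertices that have odd degree in $\eta$. Given $J\in\R^{E}$, write
$J(\eta)=\sum_{e\in\eta}J_{e}$, and for $S\subset V$ of even
cardinality set
\begin{equation}
  \label{eq:F}
  F(S)\equiv\min\{J(\eta)\mid\eta\subset E,\ \partial\eta=S\}.
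\end{equation}
Orient each edge $e$ arbitrarily, from $e^{-}$ to $e^{+}$. A
\emph{unit flow} from $x$ to $y$ is a vector $i\in\R^{E}$ such that
\begin{equation}
  \label{eq:Flow}
  \sum_{e\in E}i_{e}\big(\phi(e^{+})-\phi(e^{-})\big)=\phi(y)-\phi(x)
  \qquad\text{for all }\phi\colon V\to\R.
\end{equation}

\begin{theorem}
  \label{thm:Resistance}
  Let $G=(V,E)$ be a finite connected graph without bridges, and let
  $E_{0}\subset E$. Suppose that the weights $J_{e}$, $e\in E_{0}$, are
  independent and have admissible laws with constants $\kappa_{e}$, and
  that the remaining weights are arbitrary fixed real numbers. If
  $x\neq y$ and $i$ is a unit flow from $x$ to $y$ that vanishes
  outside $E_{0}$, then
  \begin{equation}
    \label{eq:Resistance}
    \E\big(F(\{x,y\})-F(\emptyset)\big)^{2}\leq
    \sum_{e\in E_{0}}\kappa_{e}i_{e}^{2}.
  \end{equation}
\end{theorem}

By Thomson's principle, the minimum of the right-hand side
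of~\eqref{eq:Resistance} is the effective resistance between $x$ and
$y$ in the network $E_{0}$ with edge resistances $\kappa_{e}$. The bound
is uniform in the weights outside $E_{0}$, and this is what allows bias
in Theorem~\ref{thm:Biased}.

The inequality also controls point defects. Reversing the signs of the
couplings crossed by a path of cubes from $a$ to $b$ changes the
frustration of $a$ and $b$ only, i.e., it inserts a pair of monopoles.
Let $\Delta_{a,b}$ be the resulting change in $\mathcal E^{+}$.

\begin{corollary}
  \label{cor:Monopoles}
  Under the hypothesis of Theorem~\ref{thm:Symmetric},
  $\E\Delta_{a,b}^{2}\leq140\kappa$ for all $L$ and all distinct cubes
  $a$ and $b$.
\end{corollary}

\section{Proofs}
\label{sec:proofs}

\subsection{Outline of Proofs}
\label{sec:outline}

The argument revolves around the \emph{cavity field} $K_{e}$ of an edge
$e$. This is the cost of moving a monopole from one end of $e$ to the
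other when $e$ itself has been deleted. It is introduced in
Section~\ref{sec:Preliminaries}, where the increment of the monopole
energy across $e$ is written as a function of $J_{e}$ and $K_{e}$ that
is odd in $J_{e}$. Three steps follow.
\begin{itemize}
\item Section~\ref{sec:Odd} is deterministic. It partitions the edges
  into classes, each contained in a cycle. Two cavity fields depend on
  each other's weights only if the edges are in the same class, and
  then the dependence is antisymmetric.
\item Section~\ref{sec:Variance} expresses the covariance of two
  increments in terms of this mutual dependence. Summing over pairs of
  edges gives an exact identity, Proposition~\ref{prop:Identity}, and
  Theorem~\ref{thm:Resistance} is obtained by discarding a nonnegative
  term.
\item Section~\ref{sec:Gauge} translates the gauge model into the
  language of subgraphs and constructs the flows that are needed.
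\end{itemize}

\subsection{Preliminaries}
\label{sec:Preliminaries}

Graphs may have parallel edges, but the two ends of an edge are
distinct. Paths and cycles do not repeat vertices, and are identified
with their edge sets; two parallel edges form a cycle. The vertex set of
a cycle $C$ is $V(C)$. Symmetric difference is written $\sd$, so that
$\partial(\eta\sd\eta')=\partial\eta\sd\partial\eta'$. In a tree, each
set of vertices of even cardinality is $\partial\eta$ for exactly one
set of edges $\eta$. In a connected graph there is therefore at least
one such $\eta$.

Until Section~\ref{sec:Gauge}, $G$ is connected and has no bridges, and
$T\subset V$ is a fixed set of odd cardinality. The \emph{potential} is
the function
\begin{equation*}
  \Phi(v)\equiv F(T\sd\{v\}),\qquad v\in V,
\end{equation*}
and its increments are $\nabla_{e}\Phi\equiv\Phi(e^{+})-\Phi(e^{-})$.

\begin{definition}
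  Let $F_{e}$ be defined by~\eqref{eq:F} in the connected graph
  $(V,E\setminus\{e\})$, and set
  \begin{equation*}
    a_{e}\equiv F_{e}(T\sd\{e^{-}\}),\qquad
    b_{e}\equiv F_{e}(T\sd\{e^{+}\}).
  \end{equation*}
  The \emph{cavity field} of $e$ is $K_{e}\equiv b_{e}-a_{e}$.
\end{definition}

The cavity field does not depend on $J_{e}$, and changes sign if the
orientation of $e$ is reversed. As a function of any other single weight
$J_{f}$ it is continuous and piecewise linear, with finitely many pieces
and with slopes in $\{-1,0,1\}$. The derivative with respect to $J_{f}$
will be written $D_{f}K_{e}$.

\begin{lemma}
  \label{lem:Increment}
  For each edge $e$, $\nabla_{e}\Phi=g(J_{e},K_{e})$, where
  \begin{equation*}
    g(s,k)\equiv\frac{\abs{s+k}-\abs{s-k}}{2}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Distinguishing the subgraphs that contain $e$ from those that do not
  gives
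  \begin{equation*}
    \Phi(e^{-})=\min(a_{e},b_{e}+J_{e}),\qquad
    \Phi(e^{+})=\min(b_{e},a_{e}+J_{e}).
  \end{equation*}
  Subtract, and use $2\min(r,r')=r+r'-\abs{r-r'}$.
\end{proof}

The function $g$ is odd in $s$ and satisfies $\abs{g(s,k)}\leq\abs{s}$.
For $\abs{k}\neq\abs{s}$ its derivative in $k$ is
\begin{equation}
  \label{eq:g-Derivative}
  \dot g(s,k)\equiv\sgn(s)\one_{\abs{k}<\abs{s}}.
\end{equation}

\subsection{Antisymmetry of the Cavity Fields}
\label{sec:Odd}

Call $J\in\R^{E}$ \emph{generic} if its coordinates are linearly
independent over $\Q$. In this section $J$ is assumed to be generic.
Distinct subgraphs then have distinct weights, so all minimizers are
unique and are unchanged by small perturbations of $J$. The goal is
Proposition~\ref{prop:Antisymmetry}.

\subsubsection{Odd Pairs}

Let $A_{e},B_{e}\subset E\setminus\{e\}$ be the subgraphs that attain
$a_{e}$ and $b_{e}$. For $f\neq e$,
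\begin{equation}
  \label{eq:Cavity-Derivative}
  D_{f}K_{e}=\one_{f\in B_{e}}-\one_{f\in A_{e}}.
\end{equation}

\begin{lemma}
  \label{lem:Path}
  The set $A_{e}\sd B_{e}$ is a path joining $e^{-}$ and $e^{+}$.
\end{lemma}
\begin{proof}
  Suppose that it contains a cycle $Z$. The subgraphs $A_{e}\sd Z$ and
  $B_{e}\sd Z$ avoid $e$, have the same odd vertices as $A_{e}$ and
  $B_{e}$ respectively, and satisfy
  \begin{equation*}
    J(A_{e}\sd Z)+J(B_{e}\sd Z)=J(A_{e})+J(B_{e}).
  \end{equation*}
  This contradicts the uniqueness of the minimizers. Hence
  $A_{e}\sd B_{e}$ is a forest whose only odd vertices are $e^{-}$ and
  $e^{+}$, and such a forest is a path.
\end{proof}

Adding $e$ closes this path into a cycle. The next definition describes
the resulting object without reference to $e$, which makes it possible
to compare different edges.

\begin{definition}
  An \emph{odd pair} is a pair $Q=(C,\zeta)$, where $C$ is a cycle,
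  $\zeta\subset E\setminus C$, and the set of \emph{marks}
  $M(Q)\equiv T\sd\partial\zeta$ is contained in $V(C)$. Its weight is
  \begin{equation*}
    w(Q)\equiv J(C)+2J(\zeta).
  \end{equation*}
\end{definition}

The number of marks is odd, since $\abs{T}$ is odd and
$\abs{\partial\zeta}$ is even. For each edge $e$ define
\begin{equation*}
  C_{e}\equiv(A_{e}\sd B_{e})\cup\{e\},\qquad
  Q_{e}\equiv(C_{e},A_{e}\cap B_{e}).
\end{equation*}

\begin{lemma}
  \label{lem:Minimal}
  $Q_{e}$ is an odd pair. It is the unique odd pair of least weight
  among those whose cycle contains $e$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:Path}, $C_{e}$ is a cycle, and it is disjoint from
  $A_{e}\cap B_{e}$. As $\partial A_{e}=T\sd\{e^{-}\}$,
  \begin{equation*}
    T\sd\partial(A_{e}\cap B_{e})
    =\{e^{-}\}\sd\partial(A_{e}\setminus B_{e})\subset V(C_{e}).
  \end{equation*}
  Thus $Q_{e}$ is an odd pair, and $w(Q_{e})=a_{e}+b_{e}+J_{e}$.

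  Now let $Q=(C,\zeta)$ be any odd pair with $e\in C$. The path
  $C\setminus\{e\}$ has vertex set $V(C)$, so it has unique subsets
  $\alpha$ and $\beta$ with
  \begin{equation}
    \label{eq:Alpha-Beta}
    \partial\alpha=M(Q)\sd\{e^{-}\},\qquad
    \partial\beta=M(Q)\sd\{e^{+}\}.
  \end{equation}
  Since $\partial(\alpha\sd\beta)=\{e^{-},e^{+}\}$, the set
  $\alpha\sd\beta$ is the whole path. In other words, $\alpha$ and
  $\beta$ partition $C\setminus\{e\}$. The subgraphs $\zeta\cup\alpha$
  and $\zeta\cup\beta$ are competitors in the minima defining $a_{e}$
  and $b_{e}$, and so
  \begin{equation*}
    w(Q)=J(\zeta\cup\alpha)+J(\zeta\cup\beta)+J_{e}\geq w(Q_{e}).
  \end{equation*}
  Equality forces $\zeta\cup\alpha=A_{e}$ and $\zeta\cup\beta=B_{e}$,
  and hence $Q=Q_{e}$.
\end{proof}

\subsubsection{Mutual Dependence of Two Edges}

Write $e\sim f$ if $Q_{e}=Q_{f}$, and let $\mathcal P$ be the partition
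of $E$ into equivalence classes. All edges in a class lie on the cycle
of their common odd pair. Choose a direction of traversal for this
cycle, one for each class. Set $o_{e}=1$ if the orientation of $e$
agrees with the direction chosen for its class, and $o_{e}=-1$
otherwise.

\begin{proposition}
  \label{prop:Antisymmetry}
  For generic $J$ and distinct edges $e$ and $f$,
  \begin{equation}
    \label{eq:Antisymmetry}
    (D_{f}K_{e})(D_{e}K_{f})=-o_{e}o_{f}\one_{e\sim f}.
  \end{equation}
\end{proposition}
\begin{proof}
  Suppose that the left-hand side is nonzero.
  By~\eqref{eq:Cavity-Derivative}, $f\in C_{e}$ and $e\in C_{f}$.
  Lemma~\ref{lem:Minimal} gives both $w(Q_{f})\leq w(Q_{e})$ and
  $w(Q_{e})\leq w(Q_{f})$, and its uniqueness statement then gives
  $Q_{e}=Q_{f}$. This proves~\eqref{eq:Antisymmetry} when
  $e\not\sim f$.

  Suppose next that $Q_{e}=Q_{f}=Q=(C,\zeta)$. Reversing the orientation
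  of either edge changes the sign of both sides
  of~\eqref{eq:Antisymmetry}, so it can be assumed that
  $o_{e}=o_{f}=1$. Deleting $e$ and $f$ splits $V(C)$ into two arcs: an
  arc $X$ from $e^{+}$ to $f^{-}$, and an arc $Y$ from $f^{+}$ to
  $e^{-}$. In the path $C\setminus\{e\}$ the only edge between $X$ and
  $Y$ is $f$. A subset of this path therefore contains $f$ exactly when
  it has an odd number of odd vertices in $X$.

  Apply this to $A_{e}\setminus\zeta$ and $B_{e}\setminus\zeta$, whose
  odd vertices are given by~\eqref{eq:Alpha-Beta}. As $e^{-}\notin X$
  and $e^{+}\in X$, the edge $f$ belongs to $A_{e}$ exactly when
  $\abs{M(Q)\cap X}$ is odd, and to $B_{e}$ exactly when this number is
  even. Together with the same argument for $K_{f}$, this yields
  \begin{equation*}
    D_{f}K_{e}=(-1)^{\abs{M(Q)\cap X}},\qquad
    D_{e}K_{f}=(-1)^{\abs{M(Q)\cap Y}}.
  \end{equation*}
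  The product is $(-1)^{\abs{M(Q)}}=-1$.
\end{proof}

\subsection{Fluctuations of the Potential}
\label{sec:Variance}

In this section the weights are as in Theorem~\ref{thm:Resistance}, and
$\rho_{e}$ is the density of $J_{e}$ for $e\in E_{0}$. For these edges
define
\begin{equation*}
  \omega_{e}\equiv
  \frac{\bar\rho_{e}\big(\max(\abs{J_{e}},\abs{K_{e}})\big)}{\rho_{e}(J_{e})}.
\end{equation*}
The denominator is almost surely positive. Since $\bar\rho_{e}$ is
nonincreasing and $\abs{\nabla_{e}\Phi}\leq\abs{J_{e}}$,
Definition~\ref{def:Admissible} gives
\begin{equation}
  \label{eq:Diagonal}
  \E\big[(\nabla_{e}\Phi)^{2}+\omega_{e}^{2}\big]\leq\kappa_{e}.
\end{equation}

\subsubsection{The Covariance of Two Increments}

The integration by parts in the next lemma is carried out with Fubini's
theorem, so that no smoothness of the densities is required.

\begin{lemma}
  \label{lem:Covariance}
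  For distinct edges $e,f\in E_{0}$,
  \begin{equation*}
    \E\big[\nabla_{e}\Phi\,\nabla_{f}\Phi\big]
    =\E\big[\omega_{e}\omega_{f}\,(D_{f}K_{e})(D_{e}K_{f})\big].
  \end{equation*}
\end{lemma}
\begin{proof}
  Both sides are integrable by~\eqref{eq:Diagonal}. It is enough to
  prove the identity conditionally on all weights other than $J_{e}$
  and $J_{f}$, and in this proof $\E$ denotes the conditional
  expectation. Then $K_{e}=k(J_{f})$ and $K_{f}=l(J_{e})$ for fixed
  piecewise linear functions $k$ and $l$ with $\abs{k'},\abs{l'}\leq1$.

  Let $\chi(t,r)=\one_{0<t<r}-\one_{r<t<0}$, so that integration against
  $\chi(\cdot,r)$ is integration from $0$ to $r$. By
  Lemma~\ref{lem:Increment} and the chain rule for piecewise linear
  functions,
  \begin{align*}
    \nabla_{e}\Phi&=g(J_{e},k(0))+I_{e}, &
    I_{e}&\equiv\int_{\R}\chi(t,J_{f})\,\dot g(J_{e},k(t))\,k'(t)\,dt,\\
    \nabla_{f}\Phi&=g(J_{f},l(0))+I_{f}, &
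    I_{f}&\equiv\int_{\R}\chi(s,J_{e})\,\dot g(J_{f},l(s))\,l'(s)\,ds.
  \end{align*}
  Each of these terms is bounded by $\abs{J_{e}}$ or $\abs{J_{f}}$, and
  so is square integrable. The product $g(J_{e},k(0))\nabla_{f}\Phi$ is
  odd in $J_{f}$, and the product $I_{e}\,g(J_{f},l(0))$ is odd in
  $J_{e}$. Both have mean zero. It follows that
  $\E[\nabla_{e}\Phi\,\nabla_{f}\Phi]=\E[I_{e}I_{f}]$.

  The integral of the absolute value of the integrand of
  $\E[I_{e}I_{f}]$ is at most $\E\abs{J_{e}J_{f}}<\infty$. By Fubini's
  theorem and independence,
  \begin{equation*}
    \E[I_{e}I_{f}]=\iint
    \E\big[\chi(s,J_{e})\dot g(J_{e},k(t))\big]\,
    \E\big[\chi(t,J_{f})\dot g(J_{f},l(s))\big]\,k'(t)l'(s)\,ds\,dt.
  \end{equation*}
  For $s\neq0$, Equation~\eqref{eq:g-Derivative} shows that
  $\chi(s,J_{e})\dot g(J_{e},k(t))$ is the indicator of the event that
  $J_{e}$ has the sign of $s$ and $\abs{J_{e}}>\max(\abs{s},\abs{k(t)})$.
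  The second factor is similar. Therefore
  \begin{equation*}
    \E[I_{e}I_{f}]=\iint
    \bar\rho_{e}\big(\max(\abs{s},\abs{k(t)})\big)\,
    \bar\rho_{f}\big(\max(\abs{t},\abs{l(s)})\big)\,k'(t)l'(s)\,ds\,dt.
  \end{equation*}
  By admissibility, the integrand vanishes almost everywhere on the set
  where $\rho_{e}(s)\rho_{f}(t)=0$. Multiplying and dividing by
  $\rho_{e}(s)\rho_{f}(t)$ identifies the integral with
  $\E[\omega_{e}\omega_{f}\,k'(J_{f})l'(J_{e})]$.
\end{proof}

\subsubsection{Proof of the Resistance Bound}

\begin{proposition}
  \label{prop:Identity}
  Assume that the fixed weights $J_{e}$, $e\notin E_{0}$, are linearly
  independent over $\Q$. For every $i\in\R^{E_{0}}$,
  \begin{equation}
    \label{eq:Identity}
    \E\Big(\sum_{e\in E_{0}}i_{e}\nabla_{e}\Phi\Big)^{2}
    +\E\sum_{\Pi\in\mathcal P}
    \Big(\sum_{e\in\Pi\cap E_{0}}o_{e}\omega_{e}i_{e}\Big)^{2}
    =\sum_{e\in E_{0}}i_{e}^{2}\,
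    \E\big[(\nabla_{e}\Phi)^{2}+\omega_{e}^{2}\big].
  \end{equation}
\end{proposition}
\begin{proof}
  The random weights have a joint density, so $J$ is almost surely
  generic and $\mathcal P$ is almost surely defined. The squares do not
  depend on the directions chosen for the cycles.
  Lemma~\ref{lem:Covariance} and Proposition~\ref{prop:Antisymmetry}
  give, with all sums restricted to $E_{0}$,
  \begin{align*}
    \sum_{e\neq f}i_{e}i_{f}\,\E\big[\nabla_{e}\Phi\,\nabla_{f}\Phi\big]
    &=-\E\sum_{e\neq f,\ e\sim f}
    (o_{e}\omega_{e}i_{e})(o_{f}\omega_{f}i_{f})\\
    &=\sum_{e}i_{e}^{2}\,\E\omega_{e}^{2}
    -\E\sum_{\Pi\in\mathcal P}
    \Big(\sum_{e\in\Pi}o_{e}\omega_{e}i_{e}\Big)^{2}.
  \end{align*}
  Adding the terms with $e=f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Resistance}]
  Take $T=\{x\}$, so that $\Phi(x)=F(\emptyset)$ and
  $\Phi(y)=F(\{x,y\})$. By~\eqref{eq:Flow},
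  \begin{equation*}
    F(\{x,y\})-F(\emptyset)=\sum_{e\in E_{0}}i_{e}\nabla_{e}\Phi.
  \end{equation*}
  If the fixed weights are linearly independent over $\Q$, the theorem
  follows from~\eqref{eq:Identity} and~\eqref{eq:Diagonal}. Such choices
  of fixed weights are dense. As $F$ is a Lipschitz function of $J$, the
  left-hand side of~\eqref{eq:Resistance} is continuous in the fixed
  weights, and the inequality extends to all choices.
\end{proof}

\begin{remark}
  Zero temperature is used in Proposition~\ref{prop:Antisymmetry}. At
  positive temperature $D_{f}K_{e}$ and $D_{e}K_{f}$ are both averages
  over odd pairs, and their product contains terms coming from two
  different cycles. We do not know how to control the sign of these
  terms.
\end{remark}

\subsection{Consequences for the Gauge Model}
\label{sec:Gauge}

\subsubsection{Flux Configurations as Subgraphs}

Define a graph $G_{L}$ as follows. Its vertices are the cubes of
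$\Lambda$, along with a vertex $x$ below $\Lambda$ and a vertex $y$
above $\Lambda$. Its edges are the plaquettes not contained in $\Sigma$,
and each joins the two vertices that it separates. A \emph{column} is a
vertical path from $x$ to $y$. There are $L^{2}$ columns, they are edge
disjoint, and each has $L+1$ edges.

The graph $G_{L}$ has no bridges. Indeed, two columns form a cycle, and
a horizontal edge lies on the cycle obtained by descending to $x$ from
both of its ends. The \emph{flux} of a gauge field $U$ is the set of
edges $\eta(U)=\{P\not\subset\Sigma\mid U_{P}=-1\}$. Thus
\begin{equation}
  \label{eq:Energy}
  H(U)=-\sum_{P\not\subset\Sigma}J_{P}+2J(\eta(U)).
\end{equation}
The next lemma is standard.

\begin{lemma}
  \label{lem:Flux}
  The fluxes of the untwisted gauge fields are exactly the sets $\eta$
  with $\partial\eta=\emptyset$. The fluxes of the twisted gauge fields
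  are exactly the sets $\eta$ with $\partial\eta=\{x,y\}$. Consequently
  \begin{equation*}
    \Delta_{L}=2\big(F(\{x,y\})-F(\emptyset)\big).
  \end{equation*}
\end{lemma}
\begin{proof}
  A set of edges of $G_{L}$ is a $2$-cochain of the pair
  $(\Lambda,\Sigma)$ with coefficients in $\Z_{2}$. It is a cocycle when
  every cube has even degree, i.e., when its set of odd vertices is
  $\emptyset$ or $\{x,y\}$. The coboundaries are the fluxes of untwisted
  fields. The pair $(\Lambda,\Sigma)$ deformation retracts onto a disk
  and its boundary circle, so $H^{2}(\Lambda,\Sigma;\Z_{2})=\Z_{2}$ and
  the coboundaries have index two among the cocycles.

  A free link lies in either zero or two plaquettes of the bottom face.
  Every coboundary therefore has even degree at $x$. A column is a
  cocycle with odd degree at $x$, so the cocycles with even degree at
  $x$ also have index two. This proves the first claim.

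  The twisted field that equals $1$ on all free links has as its flux
  the column over $[0,1]^{2}$. The twisted fields are the products of
  this field with the untwisted fields, which proves the second claim.
  The formula for $\Delta_{L}$ now follows from~\eqref{eq:Energy}.
\end{proof}

Let $\gamma$ be a set of edges, and let $J^{\gamma}$ be obtained from
$J$ by reversing the signs on $\gamma$. Then
\begin{equation}
  \label{eq:Reversal}
  J^{\gamma}(\eta)=J(\eta\sd\gamma)-J(\gamma).
\end{equation}
If $\gamma$ is a column, $\eta\mapsto\eta\sd\gamma$ exchanges the two
families in Lemma~\ref{lem:Flux}. It follows that
\begin{equation}
  \label{eq:Column}
  \Delta_{L}(J^{\gamma})=-\Delta_{L}(J),\qquad
  \abs{\Delta_{L}}\leq2\sum_{e\in\gamma}\abs{J_{e}}.
\end{equation}

\subsubsection{Symmetric Couplings}

\begin{proof}[Proof of Theorem~\ref{thm:Symmetric}]
  Send a flow of size $L^{-2}$ up each column. This is a unit flow from
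  $x$ to $y$ with $\sum_{e}i_{e}^{2}=(L+1)/L^{2}$. Apply
  Theorem~\ref{thm:Resistance} with $E_{0}$ the set of all edges, and
  then Lemma~\ref{lem:Flux}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Monopoles}]
  Let $\gamma$ be the path from $a$ to $b$ on which the signs are
  reversed. Equations~\eqref{eq:Energy} and~\eqref{eq:Reversal} give
  $\Delta_{a,b}=2(F(\{a,b\})-F(\emptyset))$. By
  Lemma~\ref{lem:Point-Flow} in the appendix there is a unit flow from
  $a$ to $b$ with $\sum_{e}i_{e}^{2}\leq35$, and
  Theorem~\ref{thm:Resistance} applies.
\end{proof}

The following lower bound complements Theorem~\ref{thm:Symmetric}.

\begin{proposition}
  \label{prop:Lower}
  For standard Gaussian couplings,
  $\P(\abs{\Delta_{L}}\geq2L^{-2})\geq e^{-2}$. Hence
  $-2\leq\theta\leq-1/2$.
\end{proposition}
\begin{proof}
  Let $t=L^{-2}$, and let $N$ be the set of the $L^{2}$ edges at $x$.
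  For generic $J$ let $\eta_{0}$ attain $F(\emptyset)$. Define $J'$ by
  subtracting $t$ from the weights in $N\cap\eta_{0}$ and adding $t$ to
  the weights in $N\setminus\eta_{0}$. For every $\eta$,
  \begin{equation*}
    J'(\eta)-J'(\eta_{0})
    =J(\eta)-J(\eta_{0})+t\abs{(\eta\sd\eta_{0})\cap N}.
  \end{equation*}
  Thus $\eta_{0}$ is still the unique minimizer for $F(\emptyset)$, and
  $J\mapsto J'$ is an injective piecewise translation. If
  $\partial\eta=\{x,y\}$ then $\eta\sd\eta_{0}$ meets $N$, so
  $\Delta_{L}(J')\geq\Delta_{L}(J)+2t$.

  The ratio of the Gaussian densities at $J'$ and $J$ is at least
  $W=\exp(-t\sum_{e\in N}\abs{J_{e}}-t^{2}L^{2}/2)$. Since $W$ is
  unaffected by reversing signs, Equation~\eqref{eq:Column} and Jensen's
  inequality give
  \begin{equation*}
    \P(\abs{\Delta_{L}}\geq2t)=2\P(\Delta_{L}\geq2t)
    \geq2\E[W\one_{\Delta_{L}\geq0}]\geq\E W\geq e^{-2}.\qedhere
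  \end{equation*}
\end{proof}

\subsubsection{Biased Couplings}

A biased law is handled by routing the flow through the edges that
sample its symmetric part. This uses one fact about supercritical
percolation.

\begin{theorem}[{\cite[Theorem~7.68]{Grimmett}}]
  \label{thm:Crossings}
  Consider bond percolation on $\Z^{3}$ with parameter $q>p_{c}$. There
  are constants $c_{1},c_{2}>0$ such that for all $r\geq1$, with
  probability at least $1-e^{-c_{2}r^{2}}$, the box $\{-r,\dots,r\}^{3}$
  contains at least $c_{1}r^{2}$ edge disjoint open paths joining its
  bottom face to its top face.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Biased}]
  Declare the edges of $G_{L}$ open independently with probability $q$.
  Sample the weights of open edges from $\mu_{0}$, and those of closed
  edges from $\mu_{1}$. By~\eqref{eq:Column} it is enough to consider
  large $L$. The constants below depend only on the law of the
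  couplings.

  The subgraph of $G_{L}$ induced by the cubes contains a translate $B$
  of $\{-r,\dots,r\}^{3}$, where $r=\lfloor(L-1)/2\rfloor$. On the event
  in Theorem~\ref{thm:Crossings}, choose the crossings by a rule that
  depends only on the states of the edges of $B$. Shorten each crossing
  so that only its endpoints lie in the top and bottom faces of $B$. Its
  first and last edges are then vertical, so distinct crossings have
  distinct endpoints.

  Extend each crossing vertically to $x$ and to $y$. This adds at most
  three edges to each path. The added edges lie outside $B$, and are
  different for different paths. The extended paths are therefore open
  independently, each with probability at least $q^{3}$. By the
  exponential bound for the lower tail of a binomial variable, there is
  a $c>0$ such that the event
  \begin{equation*}
    \mathcal G=\{\text{there are at least $cL^{2}$ edge disjoint open
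    paths from $x$ to $y$}\}
  \end{equation*}
  has probability at least $1-2e^{-cL^{2}}$.

  On $\mathcal G$, divide a unit flow equally among these paths. As
  $G_{L}$ has at most $6L^{3}$ edges, the flow satisfies
  $\sum_{e}i_{e}^{2}\leq6/(c^{2}L)$. Condition on the set of open edges
  and on the weights of the closed edges, and apply
  Theorem~\ref{thm:Resistance} with $E_{0}$ the set of open edges. This
  gives
  \begin{equation*}
    \E[\Delta_{L}^{2}\one_{\mathcal G}]\leq\frac{24\kappa}{c^{2}L},
  \end{equation*}
  where $\kappa$ is the constant of $\mu_{0}$. For the complementary
  event, let $m$ be the larger of the second moments of $\mu_{0}$ and
  $\mu_{1}$. By~\eqref{eq:Column}, the conditional mean of
  $\Delta_{L}^{2}$ given the set of open edges is at most $4m(L+1)^{2}$.
  The complement of $\mathcal G$ therefore contributes at most
  $8m(L+1)^{2}e^{-cL^{2}}$, and the first claim follows.

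  For the second claim, rescale the Gaussian law to have variance one
  and mean $J_{0}\geq0$, and let $\varphi$ be the standard Gaussian
  density. The density $\varphi(t-J_{0})$ dominates the even function
  $\varphi(\abs{t}+J_{0})$, whose integral is $2p$. Let $\mu_{0}$ be the
  normalization of this function. The ratio $\bar\rho/\rho$ for
  $\mu_{0}$ is the Gaussian Mills ratio at $t+J_{0}$, which is at most
  $\sqrt{\pi/2}$ for $t\geq0$. Thus $\mu_{0}$ is admissible, and the
  first claim applies with $q=2p$.
\end{proof}

\appendix
\section{A Flow Between Two Cubes}
\label{sec:Flow}

The flow below is built from P\'olya's urn, following Levin and
Peres~\cite{LevinPeres}. Call $\sum_{e}i_{e}^{2}$ the \emph{energy} of a
flow $i$. A random path between two fixed vertices determines a unit
flow, by taking $i_{e}$ to be the expected signed number of traversals
of $e$.

\begin{lemma}
  \label{lem:Point-Flow}
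  Any two distinct cubes are joined in $G_{L}$ by a unit flow of energy
  at most $35$.
\end{lemma}
\begin{proof}
  Let $a$ be a cube and let $n=\lfloor L/2\rfloor$. Along each
  coordinate axis choose a direction in which there are at least $n$
  cubes beyond $a$, and use these directions to define coordinates with
  origin $a$. Start a path at $a$. From a position $(n_{1},n_{2},n_{3})$
  with coordinate sum $k<n$, increase $n_{j}$ by one with probability
  $(n_{j}+1)/(k+3)$. By induction, after $k$ steps the position is
  uniform on the $\binom{k+2}{2}$ points with nonnegative coordinates
  summing to $k$. After $n$ steps, continue in the chosen vertical
  direction until $x$ or $y$ is reached. This takes at most $L$ further
  steps, and the endpoint is not random.

  Each edge can be used at only one time and in only one direction. The
  probabilities of the edges available at a given time sum to at most
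  one, so their squares sum to at most the largest of them. The possible
  positions at time $n$ lie in distinct columns. The energy of the flow
  is therefore at most
  \begin{equation*}
    \sum_{k\geq0}\binom{k+2}{2}^{-1}+L\binom{n+2}{2}^{-1}
    \leq2+\frac{8}{L}\leq6.
  \end{equation*}
  To join $a$ to $b$, add this flow to the reverse of the corresponding
  flow from $b$. If the two flows end at different vertices, also add
  the flow through the columns, in the appropriate direction; its energy
  is at most one. By the triangle inequality in $\ell^{2}$, the energy
  of the sum is at most $(2\sqrt{6}+1)^{2}<35$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DKLP}
E.~Dennis, A.~Kitaev, A.~Landahl, and J.~Preskill, ``Topological quantum
memory,'' {\em Journal of Mathematical Physics}, vol.~43,
pp.~4452--4505, 2002.

\bibitem{WHP}
C.~Wang, J.~Harrington, and J.~Preskill, ``Confinement-Higgs transition
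in a disordered gauge theory and the accuracy threshold for quantum
memory,'' {\em Annals of Physics}, vol.~303, pp.~31--58, 2003.

\bibitem{BonatiVicari}
C.~Bonati and E.~Vicari, ``Finite-temperature topological transitions in
the presence of quenched uncorrelated disorder,''
{\em arXiv:2601.12001}, 2026.

\bibitem{BrayMoore}
A.~J. Bray and M.~A. Moore, ``Lower critical dimension of Ising spin
glasses: a numerical study,'' {\em Journal of Physics C}, vol.~17,
pp.~L463--L468, 1984.

\bibitem{FisherHuse}
D.~S. Fisher and D.~A. Huse, ``Equilibrium behavior of the spin-glass
ordered phase,'' {\em Physical Review B}, vol.~38, pp.~386--411, 1988.

\bibitem{ANSW}
L.-P. Arguin, C.~M. Newman, D.~L. Stein, and J.~Wehr, ``Fluctuation
bounds for interface free energies in spin glasses,'' {\em Journal of
Statistical Physics}, vol.~156, pp.~221--238, 2014.

\bibitem{EdmondsJohnson}
J.~Edmonds and E.~L. Johnson, ``Matching, Euler tours and the Chinese
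postman,'' {\em Mathematical Programming}, vol.~5, pp.~88--124, 1973.

\bibitem{Barahona}
F.~Barahona, ``On the computational complexity of Ising spin glass
models,'' {\em Journal of Physics A}, vol.~15, pp.~3241--3253, 1982.

\bibitem{Nualart}
D.~Nualart, {\em The Malliavin Calculus and Related Topics}, 2nd ed.
Springer, 2006.

\bibitem{Edmonds}
J.~Edmonds, ``Paths, trees, and flowers,'' {\em Canadian Journal of
Mathematics}, vol.~17, pp.~449--467, 1965.

\bibitem{Sebo}
A.~Seb\H{o}, ``Undirected distances and the postman-structure of
graphs,'' {\em Journal of Combinatorial Theory, Series B}, vol.~49,
pp.~10--39, 1990.

\bibitem{LPP}
R.~Lyons, R.~Pemantle, and Y.~Peres, ``Resistance bounds for
first-passage percolation and maximum flow,'' {\em Journal of
Combinatorial Theory, Series A}, vol.~86, pp.~158--168, 1999.

\bibitem{Sabot}
C.~Sabot, ``Random walks in random Dirichlet environment are transient
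in dimension $d\geq3$,'' {\em Probability Theory and Related Fields},
vol.~151, pp.~297--317, 2011.

\bibitem{Grimmett}
G.~Grimmett, {\em Percolation}, 2nd ed. Springer, 1999.

\bibitem{LevinPeres}
D.~A. Levin and Y.~Peres, ``P\'olya's theorem on random walks via
P\'olya's urn,'' {\em American Mathematical Monthly}, vol.~117,
pp.~220--231, 2010.

\end{thebibliography}

\end{document}
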